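# A short proof that SONC decompositions need no cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, and independently Murray, Chandrasekaran and Wierman, proved that every sum of nonnegative circuit polynomials has such a decomposition on its own support, and even one without cancellation. We give a short, self-contained proof. Its main point is that, among decompositions into nonnegative polynomials with at most one non-square term, a decomposition of least $\ell^1$-norm has no cancellation. The proof uses only compactness, one differentiation, elementary linear algebra and the AM–GM inequality.

## 1. The theorem and its earlier proofs

We work in $\mathbb R[x_1,\dots,x_n]$. A nonzero term $cx^\gamma$ is a *monomial square* if $c>0$ and $\gamma\in(2\mathbb N)^n$. Otherwise we call it *bad*. Let $\Lambda(f)$ be the set of exponents of the monomial squares of $f$, and $\Gamma(f)$ the set of exponents of its bad terms.

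A *circuit polynomial* [IW] has the form
$$\sum_{\alpha\in A}c_\alpha x^\alpha+bx^\beta,\qquad c_\alpha>0,\quad b\in\mathbb R,$$
where $A\subset(2\mathbb N)^n$ is the vertex set of a simplex of positive dimension and $\beta$ lies in its relative interior. The exponents in $A$ are *outer*, and $\beta$ is *inner*. A polynomial is *SONC* if it is a finite sum of nonnegative circuit polynomials and monomial squares.

A sum $f=g_1+\dots+g_r$ is *cancellation-free* if no monomial has a positive coefficient in one summand and a negative coefficient in another. Equivalently, every term of every $g_i$ is a positive multiple of a term of $f$.

> **Theorem.** Every SONC polynomial $f$ is a cancellation-free sum of monomial squares and nonnegative circuit polynomials, where each circuit polynomial has its outer exponents in $\Lambda(f)$ and its inner exponent in $\Gamma(f)$. In particular, every summand is supported in $\operatorname{supp}(f)$.

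This is Wang's theorem [W1, Theorem 4.2], in the cancellation-free form of [W2, Theorem 5.5] and [MCW, Section 5]. Nothing is assumed about the Newton polytope. Section 3 recovers the exact format of [W1], which has no separate monomial squares.

### Earlier proofs

I know of three.

1. **Wang** [W1, W2] substitutes $x_i\mapsto x_i^k$, uses Reznick's mediated sets [R] to obtain a sum of binomial squares, and inducts on the number of squares with a case analysis. He also needs the case of one bad term. This is proved in [W2, Section 3] by reduction to a face, an existence theorem for minimizers, Helly's theorem, rank computations and a perturbation of the inner exponent.

2. **Murray, Chandrasekaran and Wierman** [MCW, Theorems 2 and 4] work with signomials that have at most one negative coefficient. They remove cancellation in three stages. A first lemma eliminates superfluous summands. A second treats pairs of summands by solving a $4\times4$ linear system. Gaussian elimination and back-substitution then finish. The passage to circuits uses the relative entropy description from [CS], which rests on convex duality. Finally, the results are transferred from signomials to polynomials.

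3. **Papp** [P, Sections 2–3] proves the support statement. He encodes the circuit-number criterion of [IW] in power-cone programs, establishes strong duality, and extends an optimal dual solution one exponent at a time.

The treatments in [KNT] and [FW] deduce the support statement from [MCW, Theorem 2]. The recent paper [DW] refers to [W2] and [MCW] for it.

### What is new

The contribution is the proof, not the statement. Like Wang and [MCW], we pass through nonnegative polynomials with at most one bad term. Each of the two resulting steps gets a short direct argument.

* **Removing cancellation (Lemma 1).** We choose a decomposition of least $\ell^1$-norm and make one small perturbation. This replaces all three stages in [MCW], as well as Wang's mediated sets and induction. Odd and even exponents, inside or outside $\operatorname{supp}(f)$, are handled together.

* **Passing to circuits (Lemma 2).** We read the AM–GM weights off a minimizing sequence and write the circuit polynomials down explicitly. No minimizer has to exist, so there are no boundary or degenerate cases. No duality, separation theorem or circuit-number criterion is used.

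Three ingredients are borrowed. Moving a multiple of one summand into another occurs in [W1] and [MCW]. Taking weights from an attained minimum occurs in [W2]. Splitting weights into simplicial ones is Carathéodory's argument, and it appears in this setting in [R] and [MCW].

## 2. The proof

Call a polynomial *AG* if it is nonnegative on $\mathbb R^n$ and has at most one bad term. These are the "banana polynomials" of [W1] and the "AGE polynomials" of [MCW]. Zero, monomial squares and nonnegative circuit polynomials are all AG.

**Lemma 1.** *Every sum of AG polynomials is a cancellation-free sum of AG polynomials.*

*Proof.* Let $f$ be a sum of $r$ AG polynomials, and let $V$ be the span of the finitely many monomials occurring in them. Write $\|g\|$ for the sum of the absolute values of the coefficients of $g$. The AG polynomials form a closed subset of $V$, because taking a negative value and having at least two bad terms are both open conditions. So among all decompositions $f=g_1+\dots+g_r$ into AG polynomials in $V$, there is one that minimizes $\sum_i\|g_i\|$.

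Suppose that $x^\gamma$ has a positive coefficient in one of its summands, $g$, and a negative coefficient in another, $h$. Choose $\varepsilon\in(0,1)$ so small that $x^\gamma$ still has a positive coefficient in $g+\varepsilon h$, and replace
$$(g,\;h)\qquad\text{by}\qquad\bigl(g+\varepsilon h,\;(1-\varepsilon)h\bigr).$$
The sum is unchanged, and both new summands are nonnegative. The $x^\gamma$-term of $h$ is bad, so all other terms of $h$ are monomial squares. Hence $\Gamma(g+\varepsilon h)\subseteq\Gamma(g)$, and both new summands are AG. But the opposite signs at $x^\gamma$ make the triangle inequality strict:
$$\|g+\varepsilon h\|+\|(1-\varepsilon)h\|<\|g\|+\|h\|.$$
This contradicts minimality. ∎

For a finite set $A\subset\mathbb R^n$ and a point $\beta$, put
$$P(A,\beta)=\Bigl\{\lambda\in\mathbb R_{\ge0}^A:\ \sum_\alpha\lambda_\alpha=1,\ \sum_\alpha\lambda_\alpha\alpha=\beta\Bigr\}.$$
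We use the following standard fact.

**(C)** *Every $\lambda\in P(A,\beta)$ is a convex combination of points of $P(A,\beta)$ whose supports are affinely independent.*

Indeed, a nonzero affine dependence $\mu$ on the support of $\lambda$ has entries of both signs. Move from $\lambda$ in each of the directions $\mu$ and $-\mu$ until a positive coordinate first vanishes. This places $\lambda$ between two points of $P(A,\beta)$ with smaller support, and induction finishes the argument.

**Lemma 2.** *Every AG polynomial $g$ is a cancellation-free sum of monomial squares and nonnegative circuit polynomials whose inner terms are bad.*

*Proof.* We may assume that $g$ has a bad term $bx^\beta$. Write
$$g=\sum_{\alpha\in A}c_\alpha x^\alpha+bx^\beta,\qquad A=\Lambda(g).$$
Below, inequalities, products and quotients of vectors are taken coordinatewise. Changing the signs of variables fixes all monomial squares and can make the coefficient of a bad term negative. So for any sum $p$ of monomial squares, continuity gives
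$$p+bx^\beta\ge0\ \text{ on }\mathbb R^n\quad\Longleftrightarrow\quad x^{-\beta}p(x)\ge|b|\ \text{ for all }x>0.\tag{1}$$
In particular, $\varphi(x)=\sum_\alpha c_\alpha x^{\alpha-\beta}$ has infimum $m\ge|b|>0$ over $x>0$.

Choose $z_k>0$ with $\varphi(z_k)\to m$. The terms of $\varphi(z_k)$ are positive and bounded. After passing to a subsequence, the limits
$$w_\alpha=\frac1m\lim_{k\to\infty}c_\alpha z_k^{\alpha-\beta}\ \ge 0\tag{2}$$
therefore exist, and they sum to $1$. For every $x>0$,
$$\sum_\alpha w_\alpha x^{\alpha-\beta}=\frac1m\lim_{k\to\infty}\varphi(z_kx)\ge1,$$
with equality at $x=(1,\dots,1)$. The gradient of the left side vanishes there, which says that $\sum_\alpha w_\alpha(\alpha-\beta)=0$. Thus $w\in P(B,\beta)$, where $B=\{\alpha\in A:w_\alpha>0\}$.

For $\lambda\in P(B,\beta)$, define
$$g_\lambda=\sum_{\alpha\in B}\frac{\lambda_\alpha}{w_\alpha}\,c_\alpha x^\alpha+bx^\beta .$$
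The weighted AM–GM inequality gives $\sum_\alpha\lambda_\alpha y^{\alpha-\beta}\ge1$ for all $y>0$. Hence, by (2), for all $x>0$,
$$\sum_{\alpha\in B}\frac{\lambda_\alpha}{w_\alpha}\,c_\alpha x^{\alpha-\beta}
=m\lim_{k\to\infty}\sum_{\alpha\in B}\lambda_\alpha\,(x/z_k)^{\alpha-\beta}\ \ge\ m\ \ge\ |b|.$$
So $g_\lambda$ is nonnegative by (1). If the support of $\lambda$ is affinely independent, then $g_\lambda$ is a circuit polynomial with inner term $bx^\beta$.

By (C), $w$ is a convex combination $\sum_jt_j\lambda^{(j)}$ of such vectors, with all $t_j>0$. Since $\lambda\mapsto g_\lambda$ is affine,
$$g=\sum_jt_j\,g_{\lambda^{(j)}}+\sum_{\alpha\in A\setminus B}c_\alpha x^\alpha .$$
Every term of every summand is a positive multiple of a term of $g$. ∎

**Proof of the Theorem.** A SONC polynomial $f$ is a sum of AG polynomials. Apply Lemma 1, and then apply Lemma 2 to each summand. Every term in the resulting decomposition is a positive multiple of a term of $f$. The outer terms are monomial squares, so their exponents lie in $\Lambda(f)$. The inner terms are bad, so their exponents lie in $\Gamma(f)$. ∎

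We used only that $f$ is a sum of AG polynomials. So the proof also gives the known equality of the SONC cone and the cone of SAGE polynomials [W2, MCW].

## 3. The convention on monomial squares

The proof of the Theorem is complete. This section only reconciles conventions.

For $\beta\in\Gamma(f)$, let $\Delta(\beta)$ be the set of simplices that have their vertices in $\Lambda(f)$ and contain $\beta$ in their relative interior. Collecting the circuit polynomials with the same simplex and inner exponent turns the Theorem into
$$f=\sum_{\beta\in\Gamma(f)}\ \sum_{\Delta\in\Delta(\beta)}f_{\beta\Delta}\ +\sum_{\alpha\in\Lambda(f)}s_\alpha x^\alpha,\qquad s_\alpha\ge0.\tag{3}$$
Here each $f_{\beta\Delta}$ is zero or a nonnegative circuit polynomial with simplex $\Delta$ and inner exponent $\beta$.

The last sum cannot be omitted in general, as $f=(1-x_1)^2+x_2^2$ shows. Accordingly, [W2] counts monomial squares as circuit polynomials, and [P] allows them as summands. The definition in [W1] omits the last sum, but it assumes that $\Gamma(f)$ lies in the interior of the Newton polytope. That version also follows.

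**Corollary.** *If $f$ is SONC and $\Gamma(f)$ is a nonempty subset of the relative interior of its Newton polytope, then (3) holds with all $s_\alpha=0$.*

*Proof.* Write $\Lambda=\Lambda(f)$ and $\Gamma=\Gamma(f)$. A monomial square can be absorbed into any circuit polynomial that has its exponent as an outer exponent. So it suffices to find a decomposition as in the Theorem in which every $\alpha\in\Lambda$ occurs as an outer exponent. We may assume that (3) contains a nonzero square $s=s_{\alpha_0}x^{\alpha_0}$.

By (3), the Newton polytope is $\operatorname{conv}\Lambda$. Each $\beta\in\Gamma$ lies in its relative interior, so $P(\Lambda,\beta)$ contains a strictly positive vector. By (C), every $\alpha\in\Lambda$ is then a vertex of some simplex in $\Delta(\beta)$. Also, by AM–GM, a circuit polynomial $\sum a_\alpha x^\alpha+bx^\beta$ with barycentric coordinates $\lambda$ is nonnegative whenever
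$$|b|\le\prod_\alpha(a_\alpha/\lambda_\alpha)^{\lambda_\alpha}.\tag{4}$$

For each $\alpha\in\Lambda$, choose a nonnegative circuit polynomial $p_\alpha$ that has $\alpha$ as an outer exponent, has its inner exponent in $\Gamma$, and consists of positive multiples of terms of $f$. This is possible by (4), on taking the inner coefficient small. Scale the $p_\alpha$ down so that $u=f-\sum_\alpha p_\alpha$ has the same support and signs as $f$.

For each $\beta\in\Gamma$, choose a simplex in $\Delta(\beta)$ with vertex $\alpha_0$. Let $q_\beta$ consist of the $x^\beta$-term of $u$, together with $1/|\Gamma|$ times the terms of $u+Ks$ at the vertices of this simplex. By (4), all $q_\beta$ are nonnegative once $K>0$ is large. Thus $f+Ks$ is the sum of the $p_\alpha$, the $q_\beta$ and monomial squares with exponents in $\Lambda$.

Deleting $s$ from (3) gives a decomposition of $f-s$. Hence
$$f=\frac1{K+1}\,(f+Ks)+\frac K{K+1}\,(f-s)$$
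gives the required decomposition. ∎

## References

Theorem and section numbers refer to the arXiv versions.

[CS] V. Chandrasekaran and P. Shah, *Relative entropy relaxations for signomial optimization*, SIAM J. Optim. 26 (2016). arXiv:1409.7640.

[DW] M. Dressler and Q. Wang, *A bounded degree SOS plus SONC hierarchy for polynomial optimization* (2026). arXiv:2609.25954.

[FW] J. Forsgård and T. de Wolff, *The algebraic boundary of the sonc-cone*, SIAM J. Appl. Algebra Geom. 6 (2022). arXiv:1905.04776.

[IW] S. Iliman and T. de Wolff, *Amoebas, nonnegative polynomials and sums of squares supported on circuits*, Res. Math. Sci. 3 (2016). arXiv:1402.0462.

[KNT] L. Katthän, H. Naumann and T. Theobald, *A unified framework of SAGE and SONC polynomials and its duality theory*, Math. Comp. 90 (2021). arXiv:1903.08966.

[MCW] R. Murray, V. Chandrasekaran and A. Wierman, *Newton polytopes and relative entropy optimization*, Found. Comput. Math. 21 (2021). arXiv:1810.01614.

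[P] D. Papp, *Duality of sum of nonnegative circuit polynomials and optimal SONC bounds*, J. Symbolic Comput. 114 (2023). arXiv:1912.04718.

[R] B. Reznick, *Forms derived from the arithmetic-geometric inequality*, Math. Ann. 283 (1989), 431–464.

[W1] J. Wang, *On supports of sums of nonnegative circuit polynomials* (2018). arXiv:1809.10608.

[W2] J. Wang, *Nonnegative polynomials and circuit polynomials*, SIAM J. Appl. Algebra Geom. 6 (2022). arXiv:1804.09455.
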